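\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{{\bf R}}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}

\begin{document}

\title[Fractional heat system with different orders]
{On the critical curve of a space-time fractional semilinear heat system
with different orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study nonnegative solutions of the weakly coupled system
\[
\partial_t^{\alpha_1}u+(-\Delta)^{\theta_1/2}u=v^p,\qquad
\partial_t^{\alpha_2}v+(-\Delta)^{\theta_2/2}v=u^q,\qquad t>0,\ x\in\R^N,
\]
where $p,q>1$, $0<\alpha_1,\alpha_2\le1$, and $0<\theta_1,\theta_2\le2$.
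When the two operators coincide, the threshold for the global-in-time
solvability is the Escobedo--Herrero curve. When they differ, the components
spread on different length scales, and the threshold has been unknown. We
determine it explicitly for all orders and all dimensions, and we decide the
solvability at every point of it. Unlike the Fujita exponent of a single
equation, the threshold depends on the orders of the time derivatives.
Moreover, it can contain an arc on which global-in-time solutions exist even
if $\alpha_1=\alpha_2=1$.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Introduction.}
This paper deals with nonnegative solutions of the problem
\begin{equation}\label{P}
\left\{
\begin{aligned}
\partial_t^{\alpha_1}u+(-\Delta)^{\theta_1/2}u&=v^p, && t>0,\ x\in\R^N,\\
\partial_t^{\alpha_2}v+(-\Delta)^{\theta_2/2}v&=u^q, && t>0,\ x\in\R^N,\\
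(u(0),v(0))&=(\mu_1,\mu_2) && \mbox{in }\R^N,
\end{aligned}
\right.
\end{equation}
where $N\ge1$, $p,q>1$, $\alpha_k\in(0,1]$, $\theta_k\in(0,2]$, and $\mu_k$ is
a nonnegative Radon measure $(k=1,2)$. The symbol $\partial_t^\alpha$ stands
for the Caputo derivative if $\alpha<1$ and for the usual derivative if
$\alpha=1$.

The single equation $\partial_t^\alpha u+(-\Delta)^{\theta/2}u=u^p$ is well
understood. For $\alpha=1$, positive global-in-time solutions exist exactly
when $p>1+\theta/N$; see Fujita \cite{Fujita} and Sugitani \cite{Sugitani}.
For $\alpha<1$ the critical exponent is the same, but it belongs to the range
of existence; see \cite{ZS,CQW}, and \cite{FM} for time-dependent sources.
Hisa and Kojima \cite{HK} explained this difference, for $\theta=2$, by means
of sharp necessary conditions on the mass of the initial datum.

For problem \eqref{P} with $\alpha_1=\alpha_2=1$ and
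$\theta_1=\theta_2=\theta=2$, Escobedo and Herrero \cite{EH} proved that
positive global-in-time solutions exist if and only if
\begin{equation}\label{EH}
N>\theta\,\frac{\max\{p,q\}+1}{pq-1}.
\end{equation}
The same threshold appears for different diffusion coefficients \cite{FLU},
for a common fractional Laplacian \cite{KO}, and for a common Caputo
derivative \cite{ZSL}. In all these cases the two components share one
scaling.

Systems with different orders were considered by Guedda and Kirane \cite{GK}
and, in the generality of \eqref{P}, by Kirane, Laskri, and Tatar \cite{KLT};
see also \cite{Villa}. These papers give criteria for nonexistence. We know of
no matching existence theorem, and of no earlier determination of the
threshold when the two operators scale differently, even for
$\alpha_1=\alpha_2=1$.

\begin{table}[h]
\caption{What was known about problem \eqref{P}.}
\centering
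\begin{tabular}{ccc}
\hline
Operators & Threshold & On the threshold\\
\hline\hline
equal, $\alpha_k=1$ & given by \eqref{EH} & no global solution\\
equal, $\alpha_k<1$ & given by \eqref{EH} & global solutions (e.g.\ $p=q$)\\
different scalings & unknown & unknown\\
\hline
\end{tabular}
\end{table}

\noindent\textbf{Question.} \textit{For which $(p,q)$ does problem \eqref{P}
have a positive global-in-time solution when the four orders are arbitrary?}
\medskip

We answer this question completely. Our argument shares some features with the method of
\cite{HK}, which develops \cite{HI,LS,FHIL}. There one averages the integral
equation on its natural scale, controls the memory by the subordination
formula, and obtains a superlinear inequality for the mass from the Jensen
inequality. The critical case is then decided by whether the contributions of
successive scales add up to a logarithm.

As in \cite{HK}, we use the subordination formula. We estimate the mass of
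the two source terms in place of the initial datum,
and we let the duration and the radius of the averaging cylinder vary
independently. The resulting inequalities resemble those of the test function
method \cite{MP}. The new point is that they lose nothing: we turn them back
into supersolutions.

\subsection{Notation and the definition of solutions.}
We write $p_1:=p$, $p_2:=q$, and $k':=3-k$ for $k\in\{1,2\}$. The open ball
with center $z$ and radius $R$ is $B(z;R)$, and
\[
Q(T,R):=[0,T]\times B(0;R),\qquad
\tau_k(T,R):=\min\{T^{\alpha_k},R^{\theta_k}\}.
\]
The letters $c$ and $C$ denote positive constants which may change from line
to line.

Let $K_\theta$ be the kernel of $e^{-t(-\Delta)^{\theta/2}}$. It is positive
and continuous, and it satisfies (see \cite{BG})
\begin{equation}\label{K}
K_\theta(t,x)=t^{-\frac N\theta}K_\theta(1,t^{-\frac1\theta}x)
\le CK^*_\theta(t,x),\qquad
K_\theta^*(t,x):=\frac{t}{(t^{1/\theta}+|x|)^{N+\theta}}.
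\end{equation}
Let $\nu_1$ be the Dirac mass at $1$. For $\alpha<1$, let
$\nu_\alpha=h_\alpha(\zeta)\,d\zeta$, where $h_\alpha$ is the Mainardi
function. This is a bounded positive probability density on $(0,\infty)$ with
finite first moment, and
\[
\int e^{z\zeta}\,d\nu_\alpha(\zeta)=E_{\alpha,1}(z),\qquad
\alpha\int\zeta e^{z\zeta}\,d\nu_\alpha(\zeta)=E_{\alpha,\alpha}(z),
\]
where $E_{\alpha,\beta}$ is the Mittag--Leffler function; see
\cite{Podlubny,ZS}. For nonnegative measures $\mu$ and $\F$, set
\begin{align*}
P_k(t)\mu&:=\int K_{\theta_k}(t^{\alpha_k}\zeta,\cdot)*\mu\,
  d\nu_{\alpha_k}(\zeta),\\
Y_k(t,x)&:=\alpha_kt^{\alpha_k-1}\int\zeta K_{\theta_k}(t^{\alpha_k}\zeta,x)\,
  d\nu_{\alpha_k}(\zeta),\\
\G_k\F(t,x)&:=\iint_{[0,t)\times\R^N}Y_k(t-s,x-y)\,d\F(s,y).
\end{align*}
Functions are identified with the measures of which they are densities.

\begin{definition}
A global-in-time solution of problem \eqref{P} is a pair $(u,v)$ of
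nonnegative measurable functions such that
\[
u=P_1(t)\mu_1+\G_1v^p<\infty,\qquad v=P_2(t)\mu_2+\G_2u^q<\infty
\]
almost everywhere in $(0,\infty)\times\R^N$. We use the following
abbreviations.
\begin{enumerate}
\item[(GE)] There is $\varepsilon_0>0$ such that problem \eqref{P} has a
bounded global-in-time solution whenever
$0\le\mu_k\le\varepsilon_0(1+|x|)^{-N-1}$ for $k=1,2$.
\item[(NE)] Problem \eqref{P} has no global-in-time solution whenever
$\mu_1\ne0$ and $\mu_2\ne0$.
\end{enumerate}
\end{definition}

\subsection{Main results I (the critical curve).}
After exchanging the two equations if necessary, we may assume that
\[
a:=\frac{\theta_1}{\alpha_1}\le b:=\frac{\theta_2}{\alpha_2}.
\]
Thus $u$ spreads on the long scale $t^{1/a}$ and $v$ on the short scale
$t^{1/b}$. Set
\[
\kappa:=\frac ab,\qquad \sigma_k:=\min\{\alpha_k,\,p_k\alpha_{k'}\},\qquad
D:=p(q\theta_1+\theta_2),
\]
and introduce four affine functions of $w\in\R$:
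\begin{equation}\label{n}
\begin{aligned}
n_0(w)&:=\frac{b\,(w+p\alpha_2-p\sigma_2)}{p-1},&
n_1(w)&:=\frac{D}{pq-1}-bw,\\
n_2(w)&:=\frac{D-p\alpha_2(b-a)}{pq-1}-aw,\quad&
n_3(w)&:=\frac{D-(p-w)(b-a)}{pq-1}-aw.
\end{aligned}
\end{equation}
The critical curve will be $N=N_*$, where
\[
N_*:=\min_{w\le\sigma_1}\ \max\{n_0(w),n_1(w),n_2(w),n_3(w)\}.
\]
We call $w$ \emph{admissible} if $w\le\sigma_1$ and $n_l(w)\le N$ for
$l=0,1,2,3$. Admissible numbers exist exactly when $N\ge N_*$. None of them
exceeds
\[
w_*:=\min\{\sigma_1,\overline w\},\qquad
\overline w:=\frac{(p-1)N}{b}-p(\alpha_2-\sigma_2),
\]
because $n_0$ is increasing and $n_0(\overline w)=N$.

\begin{theorem}\label{T1}
If $N<N_*$, then {\rm (NE)} holds.
\end{theorem}

\begin{theorem}\label{T2}
If there is an admissible number $w<w_*$, then {\rm (GE)} holds. In
particular, {\rm (GE)} holds if $N>N_*$.
\end{theorem}

\begin{remark}
One may think of $w$ as the decay rate in $\int v^p\,dx\approx t^{-w}$. The
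initial data force $w\le w_*$. The conditions on $n_1$ and $n_2$ control the
feedback on the short and the long scale, respectively. The condition on $n_3$
controls a feedback which passes through both: $u^q$ deposits mass in
$B(0;R)$ at time $R^a$, and $v$ remembers it until time $R^b$. A transfer
between two scales also governs the coupling of a wave equation with a damped
wave equation; see Georgiev and Kita \cite{GeKi}.
\end{remark}

\begin{remark}
If the two operators coincide, then $N_*$ is the right-hand side of
\eqref{EH}, whatever the time order is. This independence is lost for
different time orders. For example, let $\theta_1=\theta_2=2$ and $p=q=2$.
Then $N_*=2$ if $\alpha_1=\alpha_2$, whereas $N_*=20/9$ if
$(\alpha_1,\alpha_2)=(1,1/2)$.
\end{remark}

\subsection{Main results II (solvability on the critical curve).}
Theorems~\ref{T1} and \ref{T2} leave only the case where $w_*$ is the unique
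admissible number. This can happen only when $N=N_*$.

\begin{theorem}\label{T3}
Suppose that $w_*$ is the only admissible number. Then {\rm (NE)} holds if at
least one of the following conditions is satisfied, and {\rm (GE)} holds
otherwise.
\begin{enumerate}
\item[{\rm (E1)}] $w_*=1$.
\item[{\rm (E2)}] $w_*=\overline w$ and $\sigma_2=1$.
\item[{\rm (E3)}] $a<b$, and at least two of $n_1(w_*)$, $n_2(w_*)$,
$n_3(w_*)$ are equal to $N$.
\item[{\rm (E4)}] $\sigma_1=\overline w$, and $\sigma_k=p_k\sigma_{k'}$ for
$k=1$ or $k=2$.
\end{enumerate}
\end{theorem}

Conditions (E1) and (E2) require $\alpha_1=1$ and $\alpha_2=1$, respectively.
Hence, if both equations have memory, the critical case is solvable unless the
additional relation (E3) or (E4) holds. Without memory the answer takes the
following form.

\begin{corollary}\label{C1}
Let $\alpha_1=\alpha_2=1$, so that $a=\theta_1\le b=\theta_2$. If $apq\le b$,
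then {\rm (GE)} holds if and only if
\begin{equation}\label{c1}
N>\frac{aq+b}{pq-1}\quad\mbox{and}\quad N\ge\frac{apq+b/q}{pq-1}.
\end{equation}
If $apq>b$, then {\rm (GE)} holds if and only if
\begin{equation}\label{c2}
N>\max\left\{\frac{aq+b}{pq-1},\ \frac{ap+b}{pq-1},\
\frac{ab(q+1)}{b(q-1)+aq(p-1)}\right\}.
\end{equation}
In all other cases {\rm (NE)} holds.
\end{corollary}

\begin{remark}
The second inequality in \eqref{c1} is not strict. For instance, if $N=4$,
$a=1$, and $b=2$, then global-in-time solutions exist on the whole arc
$3pq=4+2/q$, $1<q<4/3$, of the critical curve. By \eqref{EH}, this never
happens for the classical system.
\end{remark}

\begin{remark}
The third number in \eqref{c2} is produced by the usual test function
computation, cf.\ \cite{KLT}, if each equation is tested on its own cylinder
and the two cylinders are then identified. For $a<b$ this identification is
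not justified, and that number is not an obstruction in general. Indeed, let
$N=2$, $a=1/4$, $b=2$, $p=2$, and $q=11/10$. Then it equals $42/19>N$, but
\eqref{c1} holds.
\end{remark}

Section~2 contains the proof of Theorem~\ref{T1}, and Section~3 that of
Theorem~\ref{T2}. In Section~4 we refine both arguments to prove
Theorem~\ref{T3}, and we deduce Corollary~\ref{C1}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Necessary conditions for the solvability.}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We first record some algebra. For $w\in\R$ and $d\in\{a,b\}$, set
$\omega:=q\theta_1-(q-1)N$ and
\[
i_d:=d(1-w),\qquad j_d^-:=d(1-qw)+\omega,\qquad
j_d^+:=\frac{i_d+(p-1)(N+d)}{p}-\alpha_2d.
\]
Note that $j_d^-=q(i_d+\theta_1)-(q-1)(N+d)$. Direct substitution gives
\begin{equation}\label{id}
\begin{aligned}
p\,(j_b^+-b(1-\sigma_2))&=(p-1)(N-n_0(w)),\\
p\,(j_b^+-j_b^-)&=(pq-1)(N-n_1(w)),\\
p\,(j_a^+-j_a^-)&=(pq-1)(N-n_2(w)),\\
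p\,(j_b^+-j_a^-)&=(pq-1)(N-n_3(w)),\\
p\,(j_a^+-\kappa j_b^+)&=(p-1)(1-\kappa)N.
\end{aligned}
\end{equation}

In the rest of this section, $(u,v)$ is a global-in-time solution with
$\mu_1,\mu_2\neq0$, and constants may depend on it. We regard the initial data
as sources. Let $\chi_\alpha:=t^{-\alpha}\,dt/\Gamma(1-\alpha)$ for
$\alpha<1$, and let $\chi_1$ be the Dirac mass at $t=0$. Termwise integration
shows that
\[
E_{\alpha,1}(-rt^\alpha)
=\int_{[0,t)}(t-s)^{\alpha-1}E_{\alpha,\alpha}(-r(t-s)^\alpha)\,
d\chi_\alpha(s),\qquad r\ge0.
\]
Taking $r=|\xi|^{\theta_k}$ on the Fourier side, we get
$P_k(t)\mu_k=\G_k(\chi_{\alpha_k}\otimes\mu_k)$. Therefore the measures
\[
\F_1:=\chi_{\alpha_1}\otimes\mu_1+v^p,\qquad
\F_2:=\chi_{\alpha_2}\otimes\mu_2+u^q
\]
satisfy $u=\G_1\F_1$, $v=\G_2\F_2$, and $\F_k\ge(\G_{k'}\F_{k'})^{p_k}$.

Since $\nu_\alpha([1,2])>0$, for each $A>0$ there is $c>0$ such that
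\begin{equation}\label{Ylow}
Y_k(t,x)\ge c\,t^{\alpha_k-1-N\alpha_k/\theta_k}\qquad
\mbox{if }|x|\le At^{\alpha_k/\theta_k}.
\end{equation}
As $u$ and $v$ are finite almost everywhere, \eqref{Ylow} shows that
$\F_k(Q(T,R))<\infty$ for all $T$ and $R$.

\begin{lemma}\label{L1}
Let $T,R>0$. The inequality
\begin{equation}\label{key}
\F_k(Q')\ge c\,(TR^N)^{1-p_k}\big[\tau_{k'}(T,R)\,\F_{k'}(Q)\big]^{p_k}
\end{equation}
holds for the following pairs of cylinders.
\begin{enumerate}
\item[{\rm (a)}] $Q=[t_0,t_0+T]\times B(z;R)$ and
$Q'=[t_0,t_0+2T]\times B(z;2R)$, where $t_0\ge0$ and $z\in\R^N$.
\item[{\rm (b)}] $Q=Q(T,R)$ and $Q'=[2T,3T]\times B(0;2R)$, provided that
$T^{\alpha_{k'}}\le R^{\theta_{k'}}$.
\item[{\rm (c)}] $Q=Q(T,R)$ and $Q'=[0,2T]\times B(z_R;R)$ with
$z_R:=(5R,0,\dots,0)$, provided that $R^{\theta_{k'}}\le T^{\alpha_{k'}}$.
\end{enumerate}
In {\rm (a)} the factor $2$ may be replaced by $1+\delta$, $0<\delta\le1$, if
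$c$ is replaced by $c\delta^{2p_k}$.
\end{lemma}

\begin{proof}
We drop the index $k'$ from $Y$, $\tau$, $\alpha$, and $\theta$. By the Jensen
inequality and Fubini's theorem, it suffices to bound
$\iint_{Q'}Y(t-s,x-y)\,dx\,dt$ from below by $c\tau(T,R)$ for $(s,y)\in Q$.
We apply \eqref{Ylow} on a suitable part of $Q'$.

In (a) we use $0<t-s<\min\{\delta T,(\delta R)^{\theta/\alpha}\}$ and
$|x-y|<(t-s)^{\alpha/\theta}$. This gives
$c\tau(\delta T,\delta R)\ge c\delta^2\tau(T,R)$. In (b) we use
$2T\le t\le3T$ and $|x-y|<T^{\alpha/\theta}$, which gives $cT^\alpha$. In (c)
we use $R^{\theta/\alpha}/2\le t-s\le R^{\theta/\alpha}$ and all
$x\in B(z_R;R)$, which gives $cR^\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
We show that the solution $(u,v)$ yields an admissible number.

\noindent\textbf{Step 1.} We claim that
\begin{equation}\label{upper}
\F_1(Q(T,R))\le CTR^N\qquad\mbox{for }T,R\ge1.
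\end{equation}
Set $f(\lambda):=(TR^N)^{-1}\F_1(Q(\lambda T,\lambda R))$. Using
Lemma~\ref{L1}(a) twice and $\tau_k\ge1$, we obtain
\[
f((1+\delta)^2\lambda)\ge c\,\delta^{C}f(\lambda)^{pq},\qquad
1\le\lambda\le e^2,
\]
with constants independent of $T$ and $R$. We iterate this from $\lambda=1$
with $\delta=2^{-l}$, $l=1,2,\dots$. The arguments stay below $e^2$. If $f(1)$
exceeded a certain constant, the values would tend to infinity, which
contradicts $f(e^2)<\infty$. This proves \eqref{upper}.

\noindent\textbf{Step 2.} Fix $R_0\ge1$ with $\mu_k(B(0;R_0))>0$ for $k=1,2$.
Then $\F_k(Q(T,R_0))\ge cT^{1-\alpha_k}$ for $T\ge1$, and Lemma~\ref{L1}(a)
gives $\F_k(Q(2T,2R_0))\ge cT^{1-p_k\alpha_{k'}}$. Hence
\begin{equation}\label{seed}
\F_k(Q(T,R))\ge cT^{1-\sigma_k}\qquad\mbox{for }T,R\ge2R_0.
\end{equation}

\noindent\textbf{Step 3.} For $w\in\R$, $d\in\{a,b\}$, and $R\ge1$, define
\[
M_d(R):=R^{-i_d}\F_1(Q(R^d,R)),\qquad J_d(R):=\F_2(Q(R^d,R)).
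\]
We have $\tau_1(R^d,R)=R^{\theta_1}$ and $\tau_2(R^d,R)=R^{\alpha_2d}$. With
$\Lambda:=\max\{2,2^{1/a}\}$, Lemma~\ref{L1}(a) therefore yields
\begin{equation}\label{edges}
J_d(\Lambda R)\ge cR^{j_d^-}M_d(R)^q,\qquad
M_d(\Lambda R)\ge c\big[R^{-j_d^+}J_d(R)\big]^p.
\end{equation}
The two scales are linked by the inclusions
$Q(R^a,R^\kappa)\subset Q(R^a,R)\subset Q(R^b,R)$, which give
\begin{equation}\label{link}
M_a(R)\ge M_b(R^\kappa),\qquad J_b(R)\ge J_a(R).
\end{equation}
Combining \eqref{id}, \eqref{edges}, and \eqref{link}, we obtain
\begin{equation}\label{loops}
\begin{aligned}
M_b(\Lambda^2R)&\ge cR^{-(pq-1)(N-n_1(w))}M_b(R)^{pq},\\
M_a(\Lambda^2R)&\ge cR^{-(pq-1)(N-n_2(w))}M_a(R)^{pq},\\
M_b(\Lambda^2R)&\ge cR^{-(pq-1)(N-n_3(w))}M_a(R)^{pq}.
\end{aligned}
\end{equation}
Furthermore,
\begin{equation}\label{lowM}
M_b(R)\ge c\ \mbox{ and }\ M_a(R)\ge c\quad\mbox{for large $R$, if }w=w_*.
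\end{equation}
Indeed, the bound for $M_b$ is \eqref{seed} when $w_*=\sigma_1$. When
$w_*=\overline w$, we have $j_b^+=b(1-\sigma_2)$, and the bound follows from
\eqref{seed} and \eqref{edges}. The bound for $M_a$ then follows from
\eqref{link}.

\noindent\textbf{Step 4.} By \eqref{upper} and \eqref{lowM}, there is
$w\le w_*$ for which
\[
\limsup_{R\to\infty}\frac{\log M_b(R)}{\log R}=0.
\]
Let $\beta$ be the corresponding upper limit for $M_a$. Then
$0\le\beta<\infty$ by \eqref{link} and \eqref{upper}. The three lines of
\eqref{loops} give
\[
N-n_1(w)\ge0,\qquad N-n_2(w)\ge\beta,\qquad (pq-1)(N-n_3(w))\ge pq\beta.
\]
Thus $w$ is admissible, and $N\ge N_*$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Sufficient conditions for the solvability.}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Preliminaries.}
For $T,R\ge1$ we use the coordinates $(\xi,\eta):=(\log T,\log R)$. A
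\emph{profile} is a positive function $H$ on $[1,\infty)^2$ such that $\log H$
is Lipschitz continuous in $(\xi,\eta)$. We write
\[
\overline H(T,R):=\frac1{TR^N}\int_1^{2T}\!\!\int_1^{2R}H(s,r)\,r^{N-1}\,dr\,ds,
\qquad H^\circ(t,x):=H(1+t,1+|x|).
\]
The next lemma is a converse of Lemma~\ref{L1}. Set
$\varphi(x):=(1+|x|)^{-N-1}$.

\begin{lemma}\label{L2}
Let $H$ and $W$ be profiles such that $R^\delta W(T,R)$ is nonincreasing in
$R$ for some $\delta>0$. If
\[
\tau_k(T,R)\big[\overline H(T,R)+T^{-\alpha_k}R^{-N}\big]\le W(T,R)
\qquad\mbox{for }T,R\ge1,
\]
then $\G_kH^\circ+P_k(t)\varphi\le CW^\circ$.
\end{lemma}

\begin{proof}
We drop the index $k$. Fix $(t,x)$, and put $T:=1+t$, $R:=1+|x|$, and
\[
f(r):=\frac1T\int_1^{2T}H(s,r)\,ds,\qquad f^\circ(y):=f(1+|y|).
\]
Since $H$ is a profile, $H(1+s,r)\le Cf(r)$ for $t/2\le s\le t$, and
$\int_0^{t/2}H(1+s,r)\,ds\le Ctf(r)$. The kernels $K^*_\theta(s^\alpha\zeta,\cdot)$
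with $t/2\le s\le t$ are comparable to one another. Splitting the time
integral at $t/2$ and using \eqref{K}, we get
\begin{equation}\label{G1}
\G H^\circ(t,x)\le C\int_0^t\!\!\int s^{\alpha-1}\zeta\,
\big[K^*_\theta(s^\alpha\zeta,\cdot)*f^\circ\big](x)\,d\nu_\alpha(\zeta)\,ds.
\end{equation}

The function $\psi(r):=W(T,r)/\tau(T,r)$ is nonincreasing. By the hypothesis,
\[
\int_1^{2r}f(r')\,r'^{N-1}\,dr'\le r^N\psi(r),\qquad f(r)\le C\psi(4r).
\]
Let $h>0$ and $\rho:=R+h^{1/\theta}$. If $1+|y|\ge\rho/4$, then
$f^\circ(y)\le C\psi(\rho)$. If $1+|y|<\rho/4$, then
$h^{1/\theta}+|x-y|\ge3\rho/4$, so that $K_\theta^*(h,x-y)\le C\rho^{-N}$.
Since the integral of $K_\theta^*(h,\cdot)$ does not depend on $h$, we conclude
that
\begin{equation}\label{G2}
\big[K^*_\theta(h,\cdot)*f^\circ\big](x)\le C\psi(\rho)
\le CW(T,R)\big[T^{-\alpha}+m(h)\big],
\end{equation}
where $m(h):=R^\delta(R+h^{1/\theta})^{-\theta-\delta}$. Note that
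$\int_0^\infty m(h)\,dh$ is finite and independent of $R$. We insert
\eqref{G2} into \eqref{G1} and substitute $h=s^\alpha\zeta$ in the term
containing $m$. This gives $\G H^\circ(t,x)\le CW(T,R)$.

The same splitting in $y$ gives
$[K_\theta^*(h,\cdot)*\varphi](x)\le C\rho^{-N}\le CT^\alpha\psi(\rho)$. Hence
\[
[P(t)\varphi](x)\le CW(T,R)
\Big[1+T^\alpha\int m(t^\alpha\zeta)\,d\nu_\alpha(\zeta)\Big].
\]
The bracket is bounded for $t\le1$ because $m\le1$. For $t\ge1$, use
$m(t)\le1/t$ if $\alpha=1$, and use the boundedness of $h_\alpha$ and the
integrability of $m$ if $\alpha<1$.
\end{proof}

\begin{lemma}\label{L3}
Let $H_1$ and $H_2$ be bounded profiles such that $R^\delta H_k$ is
nonincreasing in $R$ for some $\delta>0$. If
\begin{equation}\label{crit}
\tau_k\big[\overline{H_k}+T^{-\alpha_k}R^{-N}\big]\le CH_{k'}^{1/p_{k'}},
\qquad k=1,2,
\end{equation}
then {\rm (GE)} holds.
\end{lemma}

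\begin{proof}
Set $U:=\varepsilon(H_2^\circ)^{1/q}$ and $V:=\varepsilon(H_1^\circ)^{1/p}$.
If $\mu_k\le\varepsilon_0\varphi$, then Lemma~\ref{L2} gives
\[
P_1(t)\mu_1+\G_1V^p\le C\frac{\varepsilon_0+\varepsilon^p}{\varepsilon}\,U,
\qquad
P_2(t)\mu_2+\G_2U^q\le C\frac{\varepsilon_0+\varepsilon^q}{\varepsilon}\,V.
\]
Choose $\varepsilon$ and then $\varepsilon_0$ so that both factors are at most
$1$. The Picard iterates starting from $(0,0)$ increase and stay below
$(U,V)$. By monotone convergence their limit is a bounded solution.
\end{proof}

\subsection{Construction of the profiles.}\label{S32}
Let $w$ be admissible, and assume that
\begin{equation}\label{pos}
w<1,\qquad j_b^+>0.
\end{equation}
The rays through
\[
e_0:=(1,0),\qquad e_b:=(b,1),\qquad e_a:=(a,1),\qquad e_\infty:=(0,1)
\]
divide the quadrant $\xi,\eta\ge0$ into a first, a middle, and a last sector.
The middle one is absent if $a=b$. The functions
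$\ell_k:=\log\tau_k=\min\{\alpha_k\xi,\theta_k\eta\}$ are linear on each
sector. We define continuous functions $\phi_1$ and $\phi_2$, linear on each
sector, by the values
\[
\begin{array}{c|cccc}
 & e_0 & e_b & e_a & e_\infty\\ \hline
\phi_1 & 1-s_1 & i_b & i_a & \delta_0\\
\phi_2 & 1-s_2 & j_b^+ & j_a & \delta_0
\end{array}
\]
The numbers $j_a$, $\delta_0$, and $s_k$ are chosen as follows.

First, $j_a$ is the midpoint of the interval
\begin{equation}\label{int}
\big[\max\{j_a^-,\kappa j_b^+\},\ \min\{j_a^+,j_b^+\}\big],
\end{equation}
which is nonempty by \eqref{id} and \eqref{pos}. Next, we fix
$0<\delta_0<\min\{N,i_a,j_a\}$. Finally, put
\[
w_1:=w,\qquad w_2:=1-\frac{j_b^+}{b},\qquad y_k:=w_k+\frac Nb.
\]
Then $w_k<1$ and $w_k\le\sigma_k$, and $w_2=\sigma_2$ exactly when
$w=\overline w$. The definition of $j_b^+$ and the inequality $j_b^-\le j_b^+$
read
\[
by_1=p(by_2-\theta_2),\qquad by_2\le q(by_1-\theta_1).
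\]
Hence $y_k<p_ky_{k'}$ for both $k$, and therefore $y_k>0$. We also have
$\sigma_k\le p_k\sigma_{k'}$. With $\vartheta<1$ close to $1$, set
\begin{equation}\label{sk}
s_k:=\vartheta\min\{\sigma_k,y_k\}\ \mbox{ if }w<w_*,\qquad
s_k:=\min\{\sigma_k,\vartheta y_k,\vartheta\}\ \mbox{ if }w=w_*.
\end{equation}
In both cases
\begin{equation}\label{skp}
0<s_k<1,\qquad s_k\le\alpha_k,\qquad w_k\le s_k<y_k,\qquad s_k\le p_ks_{k'}.
\end{equation}
We now define
\[
\Phi_k:=\frac{e^{\phi_k}}{TR^N},\qquad
g_k:=\phi_k-p_k(\phi_{k'}+\ell_{k'})+(p_k-1)(\xi+N\eta),
\]
so that
\begin{equation}\label{gk}
(\tau_{k'}\Phi_{k'})^{p_k}=\Phi_ke^{-g_k}.
\end{equation}

\begin{lemma}\label{L4}
The functions $\phi_k$ are positive away from the origin, and on each sector
\begin{equation}\label{prop}
\partial_\xi\phi_k\ge0,\qquad 0\le\partial_\eta\phi_k<N,\qquad g_k\ge0.
\end{equation}
Consequently, $\phi_k\ge(1-s_k)\xi$ and $\Phi_k\le1$.
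\end{lemma}

\begin{proof}
All values in the table are positive. On the first sector,
\begin{equation}\label{first}
\phi_k=(1-s_k)\xi+b(s_k-w_k)\eta,
\end{equation}
and the bounds on the derivatives follow from \eqref{skp}. On the middle
sector, $\phi_1=(1-w)\xi$ and
\begin{equation}\label{middle}
\phi_2=\frac{j_b^+-j_a}{b-a}\,\xi+\frac{j_a-\kappa j_b^+}{1-\kappa}\,\eta.
\end{equation}
Both coefficients are nonnegative by \eqref{int}, and the second is at most
$(p-1)N/p$ by the last line of \eqref{id}. On the last sector,
$\partial_\eta\phi_k=\delta_0$ and $\partial_\xi\phi_k>0$.

It suffices to check $g_k\ge0$ on the four rays. For $d\in\{a,b\}$ we have
\begin{equation}\label{gval}
\begin{gathered}
g_k(e_0)=p_ks_{k'}-s_k,\qquad g_k(e_\infty)=(p_k-1)(N-\delta_0),\\
g_1(e_d)=p\,(j_d^+-\phi_2(e_d)),\qquad g_2(e_d)=\phi_2(e_d)-j_d^-.
\end{gathered}
\end{equation}
These numbers are nonnegative by \eqref{skp}, \eqref{int}, and \eqref{id}.
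Finally, $\phi_k(\xi,\eta)\ge\phi_k(\xi,0)=(1-s_k)\xi$, and \eqref{gk} gives
$\Phi_k\ge\Phi_{k'}^{p_k}\ge\Phi_k^{pq}$.
\end{proof}

\subsection{Proof of Theorem~\ref{T2}.}
\begin{proof}[Proof of Theorem~\ref{T2}]
If $N>N_*$, then any number slightly smaller than a minimizer in the
definition of $N_*$ is admissible and smaller than $w_*$. So it suffices to
prove the first assertion.

Let $w<w_*$ be admissible. Then \eqref{pos} holds by \eqref{id}, and
$s_k<\alpha_k$ by \eqref{sk}. Set $L:=1+\xi+\eta$, fix $m$ so large that
$m-2\ge m/\min\{p,q\}$, and define
\[
H_k:=\Phi_kL^{-m}.
\]
By Lemma~\ref{L4}, $H_k$ is a bounded profile, and $R^\delta H_k$ is
nonincreasing in $R$ for small $\delta>0$.

Since $\phi_k$ is positive away from the origin, $L$ is comparable to
$1+\phi_k$. Up to a constant factor, the function $r\mapsto e^r(1+r)^{-m}$ is
nondecreasing on $[0,\infty)$. The same is then true of $e^{\phi_k}L^{-m}$ in
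each of the variables $\xi$ and $\eta$. Hence
\[
TR^N\,\overline{H_k}=\int_0^{\xi+\log2}\!\!\int_0^{\eta+\log2}
e^{\phi_k}L^{-m}\,d\eta'\,d\xi'\le Ce^{\phi_k}L^{2-m}.
\]
The function $\phi_k-(1-\alpha_k)\xi$ is positive on all four rays, so it is at
least $c(\xi+\eta)$. Thus $T^{-\alpha_k}R^{-N}\le C\Phi_kL^{2-m}$ as well.
By \eqref{gk} and the choice of $m$,
\[
\tau_k\big[\overline{H_k}+T^{-\alpha_k}R^{-N}\big]
\le C\Phi_{k'}^{1/p_{k'}}L^{2-m}\le CH_{k'}^{1/p_{k'}}.
\]
Lemma~\ref{L3} now gives (GE).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Solvability on the critical curve}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Preliminaries.}
In the proof of Theorem~\ref{T3} we take $w=w_*$, and we call $n_l$
\emph{active} if $n_l(w_*)=N$. The function $n_0$ is increasing, $n_1$ and
$n_2$ are decreasing, and the slope of $n_3$ is $(b-apq)/(pq-1)$. Since no
number below $w_*$ is admissible,
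\begin{equation}\label{alt}
\mbox{$n_1$ is active, or $n_2$ is active, or $n_3$ is active and $apq>b$.}
\end{equation}
If $a=b$, then $n_1=n_2=n_3$.

\begin{lemma}\label{L5}
Let $1\le\gamma<pq$ and $C_0>1$. Suppose that $0<M(R)\le R^{C}$ and
$M(C_0R^\gamma)\ge cM(R)^{pq}$ for all large $R$. Then $M$ is bounded for large
$R$.
\end{lemma}

\begin{proof}
Otherwise $c^{1/(pq-1)}M(R_1)\ge e$ for some large $R_1$. Set
$R_{l+1}:=C_0R_l^\gamma$. Then $\log M(R_l)\ge(pq)^{l-1}-C$, while
$\log R_l\le Cl\gamma^l$. This contradicts the polynomial bound.
\end{proof}

\subsection{Nonexistence on the critical curve.}
\begin{proof}[Proof of Theorem~\ref{T3}: nonexistence]
Suppose that a global-in-time solution with $\mu_1,\mu_2\ne0$ exists. We use
the notation of Section~2, and $T$ and $R$ are large.

\noindent\textbf{Step 1.} We apply Lemma~\ref{L5} to the line of \eqref{loops}
selected by \eqref{alt}. We take $\gamma=1$ for the first two lines. For the
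third we use \eqref{link} and take $\gamma=1/\kappa$. In view of \eqref{upper},
\eqref{edges}, and \eqref{link}, this gives
\begin{equation}\label{cap}
M_b(R)\le C,\qquad J_b(R)\le CR^{j_b^+},\qquad
M_a(R)\le C\ \mbox{ if $n_2$ is active.}
\end{equation}
We will contradict \eqref{cap} under each of (E1)--(E4).

If one of $n_0$, $n_1$, $n_3$ is active, then $J_b(R)\ge cR^{j_b^+}$ by
\eqref{id} and \eqref{seed}--\eqref{link}, together with \eqref{lowM}. In this
case Lemma~\ref{L1}(b) with $k=1$ and $T=R^b$ gives
\begin{equation}\label{block}
\F_1\big([2T,3T]\times B(0;2T^{1/b})\big)\ge cT^{1-w}.
\end{equation}

\noindent\textbf{Step 2.} Assume (E1). Then $i_a=i_b=0$, and \eqref{cap} says
that $\F_1$ has finite total mass. If $n_1$ or $n_3$ is active, this
contradicts \eqref{block} summed over $T=2^l$. If $n_2$ is active, then
$J_a(R)\ge cR^{j_a^-}=cR^{j_a^+}$. Lemma~\ref{L1}(b) with $k=1$ and $T=R^a$
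gives $\F_1([2T,3T]\times\R^N)\ge c$, and we reach the same contradiction.

\noindent\textbf{Step 3.} Assume (E2). Then $n_0$ is active and $j_b^+=0$, so
$\F_2$ has finite total mass by \eqref{cap}. If $a<b$, then \eqref{id} gives
$j_a^-\le j_b^+=0<j_a^+$, so $n_2$ is not active. Hence $n_1$ or $n_3$ is
active in any case.

If $n_1$ is active, we apply Lemma~\ref{L1}(a) with $k=2$ to the cylinder in
\eqref{block}, and obtain $\F_2([2T,4T]\times\R^N)\ge cT^{j_b^-/b}=c$. If $n_3$
is active, Lemma~\ref{L1}(b) with $k=2$ and $T=R^a$ gives
$\F_2([2T,3T]\times\R^N)\ge cR^{j_a^-}=c$. Summation over $T=4^l$ yields a
contradiction in both cases.

\noindent\textbf{Step 4.} Assume (E3), and suppose first that $n_1$ and $n_3$
are active. Then $j_a^-=j_b^-=j_b^+$, whence $qw=1$ and $\omega=j_b^+$. Let
$R^a\le T\le R^b$. The cylinder $[2T,3T]\times B(0;2R)$ contains the one in
\eqref{block}, so Lemma~\ref{L1}(a) gives
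\[
\F_2\big([2T,4T]\times B(0;4R)\big)\ge cT^{1-qw}R^\omega=cR^{j_b^+}.
\]
Summing over $T=4^l$, we get $J_b(CR)\ge cR^{j_b^+}\log R$, contrary to
\eqref{cap}.

Suppose next that $n_2$ and one of $n_1$, $n_3$ are active. Let
$T^{1/b}\le\rho\le T^{1/a}$. Put $S:=T$ if $n_1$ is active and $S:=\rho^a$
otherwise. Then $\rho^a\le S\le T\le\rho^b$, and
$\F_1(Q(S,\rho))\ge cS^{1-w}$ by \eqref{lowM}. Lemma~\ref{L1}(c) gives
\[
\F_2\big([0,2S]\times B(z_\rho;\rho)\big)\ge cS^{1-qw}\rho^\omega,
\]
and then Lemma~\ref{L1}(a) gives
\[
\F_1\big([0,4T]\times B(z_\rho;2\rho)\big)
\ge c\,(T\rho^N)^{1-p}\big[T^{\alpha_2}S^{1-qw}\rho^\omega\big]^p.
\]
For fixed $T$, the right-hand side is a multiple of a power of $\rho$. It
equals $cT^{1-w}$ at $\rho=T^{1/a}$, because $j_a^-=j_a^+$. It has the same
value at $\rho=T^{1/b}$, because $j_b^-=j_b^+$ or $j_a^-=j_b^+$, respectively.
So it equals $cT^{1-w}$ for all $\rho$. The balls $B(z_\rho;2\rho)$ with
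$\rho=3^l$ are disjoint. Summing over them, we get $M_a(CT^{1/a})\ge c\log T$,
contrary to \eqref{cap}.

\noindent\textbf{Step 5.} Assume (E4). Then $w=\sigma_1$ and
$j_b^+=b(1-\sigma_2)$. Let $k$ satisfy $\sigma_k=p_k\sigma_{k'}$. We claim that
\begin{equation}\label{serrin}
p_k\theta_{k'}=(p_k-1)N.
\end{equation}
For $k=1$ this is the identity $n_0(\sigma_1)=N$. For $k=2$ it means
$\omega=0$. In that case $j_d^-=d(1-\sigma_2)+\omega$, and $j_b^-\le j_b^+$
gives $\omega\le0$. If $\omega<0$, then $j_b^-<j_b^+$ and
$j_a^-<\kappa j_b^+\le\min\{j_a^+,j_b^+\}$. So none of $n_1$, $n_2$, $n_3$
would be active, contrary to \eqref{alt}. This proves \eqref{serrin}.

For $2R_0\le\rho\le T^{1/b}$, Lemma~\ref{L1}(c), \eqref{seed}, and
\eqref{serrin} give
\[
\F_k\big([0,2T]\times B(z_\rho;\rho)\big)\ge cT^{1-\sigma_k}.
\]
Summing over $\rho=3^l$, we get
$\F_k(Q(2T,CT^{1/b}))\ge cT^{1-\sigma_k}\log T$. This contradicts the first
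bound in \eqref{cap} if $k=1$ and the second if $k=2$.
\end{proof}

\subsection{Existence on the critical curve.}
The weight $L^{-m}$ of Section~3 cannot be used when $w=w_*$, because of
\eqref{lowM}. We show instead that no logarithm appears.

\begin{proof}[Proof of Theorem~\ref{T3}: existence]
Assume that none of (E1)--(E4) holds. Since (E1) and (E2) fail, $w=w_*$
satisfies \eqref{pos}. Let $\phi_k$ and $g_k$ be as in Subsection~\ref{S32}. We
call a sector \emph{degenerate for $k$} if $g_k\equiv0$ on it and one of the
partial derivatives of $\phi_k$ vanishes there.

\noindent\textbf{Step 1.} We claim that, on a sector which is degenerate for
$k$, both partial derivatives of $\phi_{k'}$ are positive and
$g_{k'}\not\equiv0$.

The last sector is never degenerate, since $g_k(e_\infty)>0$.

Suppose that the first sector is degenerate for $k$. By \eqref{first} and
\eqref{gval}, $s_k=w_k$ and $s_k=p_ks_{k'}$. Since $y_k<p_ky_{k'}$, the second
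equality and \eqref{sk} force $s_{k'}=\sigma_{k'}$ and $s_k=\sigma_k$. Thus
$w_k=\sigma_k=p_k\sigma_{k'}$. As (E4) fails, we must have
$w_{k'}<\sigma_{k'}=s_{k'}$, so both derivatives of $\phi_{k'}$ are positive.
Moreover, $g_{k'}(e_0)=(pq-1)s_{k'}>0$.

Consider the middle sector, so that $a<b$. Then
$\kappa j_b^+<\min\{j_a^+,j_b^+\}$. As (E3) fails, at most one of $n_1$, $n_2$,
$n_3$ is active. We use \eqref{id}, \eqref{int}, and \eqref{gval}.
\begin{itemize}
\item If neither $n_2$ nor $n_3$ is active, then $j_a^-<j_a<j_a^+$. Hence
$g_1(e_a)>0$ and $g_2(e_a)>0$, and the sector is not degenerate.
\item If $n_3$ is active, then $j_a=j_a^-<j_a^+$. Hence $g_1(e_a)>0$ and
$g_2(e_b)>0$, and the sector is not degenerate.
\item If $n_2$ is active, then $g_2(e_b)>0$, so the sector is not degenerate
for $2$. Also $\kappa j_b^+<j_a<j_b^+$, so both derivatives of $\phi_2$ are
positive by \eqref{middle}.
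\end{itemize}
This proves the claim.

\noindent\textbf{Step 2.} We remove the degenerate sectors. Let the sector
spanned by $e$ and $e'$ be degenerate for $k$. At the point $se+s'e'$ we
subtract $\varepsilon\min\{s,s'\}$ from $\phi_{k'}$, and we split the sector
along the ray through $e+e'$. This adds $p_k\varepsilon\min\{s,s'\}$ to $g_k$
and subtracts $\varepsilon\min\{s,s'\}$ from $g_{k'}$.

By Step~1, $g_{k'}\ge c\min\{s,s'\}$ before the change, and the derivatives of
$\phi_{k'}$ are positive. So the conclusions of Lemma~\ref{L4} remain valid for
small $\varepsilon>0$, and both $g_1$ and $g_2$ are positive on the new ray.
We may therefore assume that no sector is degenerate.

\noindent\textbf{Step 3.} For small $\varepsilon\in(0,1)$, define
$H_k:=\Phi_ke^{-\varepsilon g_k}$. By \eqref{prop}, $H_k$ is a bounded profile,
and $R^\delta H_k$ is nonincreasing in $R$ for small $\delta>0$. We claim that
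$\overline{H_k}\le C\Phi_k$. It suffices to show, for each sector $\Sigma$ and
each point $z=(\xi,\eta)$ of the quadrant, that
\begin{equation}\label{sector}
\iint_{\Sigma_z}e^{\phi_k-\varepsilon g_k}\le Ce^{\phi_k(z)},\qquad
\Sigma_z:=\Sigma\cap([0,\xi]\times[0,\eta]).
\end{equation}
Note that $\phi_k\le\phi_k(z)$ on $\Sigma_z$.

Suppose that $g_k\not\equiv0$ on $\Sigma$. Write the points of $\Sigma$ as
$se+s'e'$, where $g_k(e')>0$. Since $\phi_k(e)>0$, the integral of $e^{\phi_k}$
in $s$ is at most $e^{\phi_k(z)}/\phi_k(e)$. The remaining factor is at most
$e^{-\varepsilon s'g_k(e')}$, which is integrable in $s'$.

Suppose that $g_k\equiv0$ on $\Sigma$. Then
$\phi_k(\xi',\eta')=c_1\xi'+c_2\eta'$ on $\Sigma$ with $c_1,c_2>0$. The compact
set $\Sigma_z$ is closed under coordinatewise maxima, so it has a greatest
element $z'$. The integral is at most
$e^{\phi_k(z')}/(c_1c_2)\le Ce^{\phi_k(z)}$. This proves \eqref{sector}.

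Finally, $T^{-\alpha_k}R^{-N}\le\Phi_k$, because
$\phi_k\ge(1-s_k)\xi\ge(1-\alpha_k)\xi$. By \eqref{gk},
\[
\tau_k\big[\overline{H_k}+T^{-\alpha_k}R^{-N}\big]\le C\tau_k\Phi_k
=C\big(\Phi_{k'}e^{-g_{k'}}\big)^{1/p_{k'}}\le CH_{k'}^{1/p_{k'}}.
\]
Lemma~\ref{L3} gives (GE).
\end{proof}

\subsection{The system without memory.}
\begin{proof}[Proof of Corollary~\ref{C1}]
Here $\sigma_1=\sigma_2=1$ and $\overline w=(p-1)N/b$, so (E1) or (E2) always
holds. By Theorems~\ref{T1}--\ref{T3}, (GE) holds if there is an admissible
$w<w_*$, and (NE) holds otherwise. We have $n_2\le n_3$ for $w\ge0$ and
$n_2\le n_1$ for $w\le0$, so $n_2$ can be ignored. Furthermore,
\[
n_3(w)=\frac{ap(q+1)+(b-apq)w}{pq-1},\qquad
n_1(w)-n_3(w)=\frac{p(b-a)(1-qw)}{pq-1}.
\]

Let $apq>b$. Then $n_1$ and $n_3$ are strictly decreasing. So the required $w$
exists if and only if both are smaller than $N$ at $w=1$ and at
$w=\overline w$. Since $n_1(1)\le n_3(1)$, three conditions remain:
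$n_1(\overline w)<N$, $n_3(1)<N$, and $n_3(\overline w)<N$. In this order, they
are the three inequalities in \eqref{c2}.

Let $apq\le b$. Then $a<b$ and $n_3$ is nondecreasing. So it suffices to test
the root $\hat w$ of $n_1(\hat w)=N$. The condition $n_3(\hat w)\le N$ means
$q\hat w\le1$. This is the second inequality in \eqref{c1}, and it implies
$\hat w<1$. The condition $\hat w<\overline w$ is the first inequality in
\eqref{c1}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Conclusion.}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Theorems~\ref{T1}--\ref{T3} decide between (GE) and (NE) for every choice of
$N$, $p$, $q$, and the four orders. The threshold is determined by the mass of
the two source terms on cylinders of two shapes. On the threshold, solvability
fails exactly when the lower bound forced by the initial data is already
extremal and successive scales improve it by a logarithm, as in (E1)--(E4). We
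have not treated exponents $p\le1$ or $q\le1$. Nor does (NE) cover the case
where one initial datum vanishes; in the presence of memory, this changes the
lower bound \eqref{seed}.

\end{document}
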